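\documentclass{amsproc}
\usepackage{amssymb, hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\lca}{locally compact abelian group}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbf F}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\inv}{^{-1}}
\newcommand{\toptor}{\mathrm{toptor}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title[Prescribed self-dualities]{Locally Compact Abelian Groups\\with prescribed self-dualities}
\author{Claude}
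\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Does every self-dual locally compact abelian group have a symmetric self-duality? Is a Heisenberg group determined by its phase space? Both questions are answered in the negative by means of a classification theorem. A new invariant, a pairing with values in $\prod_p\F_p/\bigoplus_p\F_p$, is used to classify the second countable groups of squarefree type and all their symplectic self-dualities. Every countable torsion-free ring with involution is realized by such a self-duality. There is a group whose $n$th power has its symplectic self-dualities classified by the unimodular lattices of rank $n$, and a group for which their classification is Borel complete.
\end{abstract}
\maketitle

\section{The main questions}
\label{sec:questions}
Write $\T=\R/\Z$, and let $\hat L$ be the Pontryagin dual of a \lca{} $L$. Homomorphisms between such groups are understood to be continuous. A homomorphism $\beta:L\to\hat L$ amounts to a continuous bicharacter $\beta(x)(y)$, and its dual $\hat\beta:L\to\hat L$ is the transposed bicharacter.

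\begin{defn*}[Self-duality, asymmetry]
An isomorphism $\nabla:L\to\hat L$ is called a self-duality. Its asymmetry is the automorphism $\nu=\hat\nabla\inv\nabla$, so that $\nabla(y)(x)=\nabla(x)(\nu y)$. It is symmetric if $\nu=1$. It is symplectic if $\nabla(x)(x)$ vanishes identically, in which case $\nu=-1$.
\end{defn*}

\begin{defn*}[Isomorphic pairs, standard pairs]
Two pairs $(L,\nabla)$ and $(L',\nabla')$ are isomorphic if $\nabla=\hat\phi\nabla'\phi$ for an isomorphism $\phi:L\to L'$. A pair is standard if it is isomorphic to a group $G\times\hat G$ with the bicharacter $((x,\chi),(y,\lambda))\mapsto\chi(y)-\lambda(x)$.
\end{defn*}

Prasad, Shapiro and Vemuri \cite{PSV} discovered that a symplectic self-duality need not be standard. Their work leaves three questions.
\begin{enumerate}
\item What invariants classify self-dual groups and their symplectic self-dualities, once non-standard ones are allowed?
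\item Does every self-dual group have a symmetric self-duality? This question arises from the work of Fuchs and Hofmann \cite{FH2}. It is recorded as open in \cite[Section~2]{PSV}, under the name of strong self-duality.
\item Are any two symplectic self-dualities of one group isomorphic? This is so for each of the classes of groups settled in \cite{PSV,PV}.
\end{enumerate}
We answer the first question for the following class.

\begin{defn*}[Squarefree type]
A discrete abelian group is squarefree if it has no element of order $p^2$, for any prime $p$. A compact open subgroup $K$ of $L$ is admissible if $L/K$ and $\hat K$ are squarefree. The group $L$ has squarefree type if it is second countable and has an admissible subgroup.
\end{defn*}

If $L/K$ or $\hat K$ is torsion-free, then $L\cong K\times L/K$. Squarefree type thus allows just enough torsion for $L$ not to split, and it puts no restriction on the torsion-free parts. Theorems~\ref{theorem:groups} and~\ref{theorem:symplectic} give complete invariants for these groups and for their symplectic self-dualities. The principal invariant is a bilinear pairing, and every possible pairing occurs (Theorem~\ref{theorem:existence}).

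It follows that the self-dualities of a group can be modelled on an arbitrary countable torsion-free ring with antistructure (Theorem~\ref{theorem:realization}). In particular, the second and third questions have negative answers, in the following strong forms.
\begin{itemize}
\item There is a self-dual group in which the asymmetry of every self-duality has infinite order (Theorem~\ref{theorem:asymmetric}).
\item There is a group $L$ such that, for every $n$, the symplectic self-dualities of $L^n$ are classified by the unimodular lattices of rank $n$ (Theorem~\ref{theorem:lattices}). The odd lattices give Heisenberg groups whose cocycles are not cohomologous to bicharacters.
\item On one fixed group of the form $G\times\hat G$, isomorphism of symplectic self-dualities is Borel complete, that is, at least as complicated as isomorphism of countable graphs (Theorem~\ref{theorem:borel}).
\end{itemize}

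\section{Overview}
\label{sec:overview}
The problem of classifying self-dual \lca s is an old one; see \cite[Section~1.2]{BD} for its history. Structure theorems for torsion-free and divisible groups are due to Rajagopalan and Soundararajan \cite{RS} and Wu \cite{Wu}. Corwin \cite{Corwin} and Fuchs and Hofmann \cite{FH1,FH2} studied self-dual groups as extensions of discrete groups with compact kernel. Prasad and Vemuri \cite{PV} proved standardness and uniqueness of symplectic self-dualities for Lie groups, divisible torsion-free groups and groups of prime exponent.

The closest earlier work is \cite{PSV}. Its non-standard pairs are restricted products of finite groups, and it reduces standardness to the topological torsion part when the maximal compact connected subgroup splits off. The invariant introduced here is an obstruction to such a splitting. It produces non-standard pairs whose topological torsion part is standard. We do not classify self-dual groups beyond squarefree type.

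Several ingredients are borrowed. The computation in Lemma~\ref{lemma:ext} is of the kind used in \cite{FH1,FH2}. Describing a mixed group by a map into a product modulo a sum is standard in the theory of sp-groups; see \cite{KTT}. Lemma~\ref{lemma:witt} is a form of Witt's extension theorem, and the back-and-forth construction of dual bases goes back to Mackey \cite{Mackey}. Obtaining examples by realizing rings is Corner's method \cite{Corner}, and antistructures are due to Wall \cite{Wall}.

Section~\ref{sec:Heis} translates between self-dualities and Heisenberg groups. Sections~\ref{sec:general} and~\ref{sec:extensions} contain the linear and homological algebra. The invariant is defined in Section~\ref{sec:linking}, and the classification is proved in Section~\ref{sec:classification}. Section~\ref{sec:generic} shows that all pairings occur, and Sections~\ref{sec:rings} and~\ref{sec:lattices} draw the consequences. Finally, Section~\ref{sec:p-groups} uses a separate construction to obtain two of the counterexamples among topological $p$-groups.

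\section{Motivation: Heisenberg groups and their cocycles}
\label{sec:Heis}
A Heisenberg group with phase space $L$ is a central extension of $L$ by $\T$, with a continuous section, whose commutator form is a symplectic self-duality. The commutator form determines the extension \cite[Proposition~3.5]{PSV}. For completeness we prove existence in the case that concerns us.

\begin{prop}
\label{prop:heisenberg}
Let $L$ be second countable with a compact open subgroup. Every symplectic self-duality $\nabla$ of $L$ is the commutator form of a Heisenberg group.
\end{prop}
\begin{proof}
There is a compact open isotropic subgroup $H_0$ \cite[Section~7]{PSV}. Write $L=\bigcup H_n$ with $H_{n+1}=H_n+\Z x_n$, and put $E_0=\T\times H_0$. Suppose that $E_n$ is a central extension of $H_n$ with commutator form $\nabla$. Let $1\in\Z$ act on $E_n$ by multiplying each lift of $y\in H_n$ by $\nabla(x_n)(y)$. Then $E_n\rtimes\Z$ is a central extension of $H_n\times\Z$, and its commutator form is the pull-back of $\nabla$ along $(y,k)\mapsto y+kx_n$.

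If this map is injective, put $E_{n+1}=E_n\rtimes\Z$. Otherwise its kernel has a generator $(-mx_n,m)$ with $m>0$. A lift of this generator is central, and we take $E_{n+1}$ to be the quotient by the subgroup that the lift generates. In both cases $E_{n+1}$ is a central extension of $H_{n+1}$ containing $E_n$ as an open subgroup. The union of the $E_n$ is the required group. It has a continuous section over $H_0$, hence over each coset of $H_0$.
\end{proof}

Our results on symplectic self-dualities are therefore results on Heisenberg groups, up to isomorphisms which fix the centre.

\begin{defn*}[Even self-duality]
A symplectic self-duality $\nabla$ is even if $\nabla=\beta-\hat\beta$ for some $\beta:L\to\hat L$.
\end{defn*}

If the cocycle of a Heisenberg group is cohomologous to a continuous bicharacter, then its commutator form is even. The same conclusion holds if the group embeds, by a map fixing $\T$, in the Heisenberg group of a standard pair: pull back the bicharacter $\chi(y)$. If multiplication by $2$ is an automorphism of $L$, as in the counterexample of \cite{PSV}, one can take $\beta=\nabla/2$; compare Kleppner \cite{Kleppner}. We will see that evenness can fail.

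\section{Generalities}
\label{sec:general}
``Almost all'' means all but finitely many. Given an $\F_p$-vector space $X_p$ for each prime $p$, put
\[
X_*=\prod_pX_p\Big/\bigoplus_pX_p .
\]
This is a module over the ring $\A=\prod_p\F_p/\bigoplus_p\F_p$, which is an uncountable $\Q$-algebra. Families of linear maps $F_p$ and bilinear forms $e_p$ induce an $\A$-linear map $F_*$ and an $\A$-bilinear form $e_*$. Two observations will be used repeatedly.
\begin{itemize}
\item[(D)] Let $C_1,C_2,\dots$ be conditions on a prime, each of which holds for almost all $p$. Let $n(p)$ be the largest $n\le p$, possibly $0$, such that $C_1,\dots,C_n$ hold at $p$. Then $n(p)\to\infty$.
\item[(R)] Let $x_1,\dots,x_n\in X_*$ and $x'_1,\dots,x'_n\in X'_*$ have representatives $(x_{i,p})_p$ and $(x'_{i,p})_p$. Suppose that every $\A$-linear relation among the $x_i$ holds among the $x_i'$. Then for almost all $p$, every $\F_p$-linear relation among the $x_{i,p}$ holds among the $x'_{i,p}$.
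\end{itemize}
For (R), offending relations at infinitely many primes, completed by zero at the others, would give an offending relation over $\A$.

Let $V$ be a countable torsion-free abelian group. A homomorphism $V\to X_*$ extends uniquely to an $\A$-linear map on $V\otimes\A$, for which we use the same symbol. Define
\[
V^\flat=\ker\Big(V\otimes\A\longrightarrow \prod_p(V/pV)\Big/\bigoplus_p(V/pV)\Big).
\]
This submodule is functorial in $V$. It equals $V\otimes\A$ if each element of $V$ is divisible by almost all primes.

\begin{lemma}
\label{lemma:flat}
The $\A$-module $V^\flat$ is countably generated. A homomorphism $d:V\to X_*$ lifts to a homomorphism $V\to\prod_pX_p$ if and only if it vanishes on $V^\flat$.
\end{lemma}
\begin{proof}
Write $V$ as the union of finitely generated subgroups $0=V_0\subset V_1\subset\cdots$. Then $V\otimes\A$ is the union of its submodules $V_n\otimes\A=(V_n/pV_n)_*$, and
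\[
V^\flat\cap(V_n\otimes\A)=\big((V_n\cap pV)/pV_n\big)_*.
\]
The spaces on the right have dimension at most the rank of $V_n$, so this module is finitely generated. This proves the first assertion.

A homomorphism $V\to X_p$ kills $pV$, so a liftable $d$ kills $V^\flat$. Conversely, suppose that $d$ kills $V^\flat$. As $V_n$ is free, $d|_{V_n}$ lifts to a family $d_{n,p}:V_n\to X_p$. For fixed $n\geq1$ and almost all $p$, the map $d_{n,p}$ extends $d_{n-1,p}$ and, by the displayed formula, kills $V_n\cap pV$. Apply (D) to these conditions. For $n=n(p)$, the map $d_{n,p}$ factors through the image of $V_n$ in the vector space $V/pV$, so it extends to $d_p:V\to X_p$. The family $(d_p)$ lifts $d$.
\end{proof}

Now let $A$ be a countable squarefree group. Put $X_p=A[p]$, so that the torsion subgroup is $tA=\bigoplus X_p$, and put $V=A/tA$. Since $X_p$ embeds in the vector space $A/pA$, there are retractions $\pi_p:A\to X_p$. Together they induce $\iota:V\to X_*$, and the five lemma gives
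\begin{equation}
\label{eq:fibre}
A\cong\Big\{(v,x)\in V\times\prod_pX_p\;:\;x\text{ represents }\iota(v)\Big\}.
\end{equation}
Conversely, for any countable spaces $X_p$ and any $\iota:V\to X_*$, the right side is a countable squarefree group whose coordinate projections give back $\iota$. Let
\[
\iota_A:V^\flat\to X_*
\]
be the restriction of $\iota$.

\begin{lemma}
\label{lemma:mixed}
The map $\iota_A$ does not depend on the $\pi_p$. Let $A'$ be a second such group. Homomorphisms $f:V\to V'$ and $F_p:X_p\to X'_p$ are induced by a homomorphism $F:A\to A'$ if and only if $F_*\iota_A=\iota_{A'}f$ on $V^\flat$. If $f$ and the $F_p$ are isomorphisms, so is $F$.
\end{lemma}
\begin{proof}
Given $F$, the maps $\pi'_pF-F_p\pi_p$ kill $tA$ and lift $\iota'f-F_*\iota$. This difference therefore vanishes on $V^\flat$. The case $F=1$ gives the first assertion. Conversely, if the difference vanishes on $V^\flat$, it has a lift $\tilde d$ by Lemma~\ref{lemma:flat}. In terms of (\ref{eq:fibre}), put $F(v,x)=(fv,(F_px_p)_p+\tilde dv)$. The last assertion follows from the five lemma.
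\end{proof}

Let $e:X\times Y\to\F_p$ be a bilinear pairing of spaces of at most countable dimension, with left kernel $X^0$ and right kernel $Y^0$. Its \emph{dimension vector} is $(\dim X^0,\dim Y^0,\dim X/X^0)$. Note that $\dim X/X^0=\dim Y/Y^0$.

\begin{lemma}[Witt extension]
\label{lemma:witt}
Let $(X,Y,e)$ and $(X',Y',e')$ have the same dimension vector. Let $S\subset X$, $S'\subset X'$, $T\subset Y$ and $T'\subset Y'$ be finite dimensional. Let $F:S\to S'$ and $G:T\to T'$ be isomorphisms which preserve the pairings and satisfy
\[
F(S\cap X^0)=S'\cap X'^0,\qquad G(T\cap Y^0)=T'\cap Y'^0.
\]
Then $(F,G)$ extends to an isomorphism of pairings. If $e$ and $e'$ are alternating forms and $G=F$, the two extensions can be taken to be equal.
\end{lemma}
\begin{proof}
Write $S=(S\cap X^0)\oplus S_1$. Choose complements of $X^0$ and $X'^0$ containing $S_1$ and $FS_1$, and extend $F|_{S\cap X^0}$ to an isomorphism $X^0\to X'^0$. Doing the same for $G$ reduces us to non-degenerate pairings.

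Let $x\in X\setminus S$. The solutions $x'\in X'$ of $e'(x',Gy)=e(x,y)$ for all $y\in T$ form a coset of $T'^\perp$. We claim that some solution lies outside $S'$. Otherwise $T'^\perp\subset S'$, so all the spaces are finite dimensional. Then $F\inv(T'^\perp)\subset T^\perp$ is an equality by dimension, so $T^\perp\subset S$. A solution $x'=Fs$ now gives $x-s\in T^\perp\subset S$, a contradiction.

Thus $F$ extends to $S+\F_px$. The same applies to $F\inv$, $G$ and $G\inv$, and extending the four maps in turn exhausts the spaces. In the alternating case, extend $F$ and $G$ simultaneously, using $e(x,x)=0=e'(x',x')$.
\end{proof}

\section{Extensions and local pairings}
\label{sec:extensions}
Let $L$ have squarefree type and let $K$ be admissible. The following notation will be kept, with primes added for a second group:
\[
A=L/K,\qquad B=\hat K=\hat L/K^\perp,\qquad X_p=A[p],\qquad Y_p=B[p].
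\]
The subgroup $K^\perp$ is admissible in $\hat L$, and passing to $(\hat L,K^\perp)$ interchanges $A$ and $B$. Identify $\F_p$ with $\frac1p\Z/\Z$ by $j\mapsto j/p$. The \emph{local pairing} $e_p:X_p\times Y_p\to\F_p$ is
\[
e_p(a,b)=p\chi(x)=b(px),
\]
where $x\in L$ lifts $a$ and $\chi\in\hat L$ lifts $b$.

\begin{lemma}
\label{lemma:ext}
Let $A$ and $B$ be countable squarefree groups. Every family of pairings $A[p]\times B[p]\to\F_p$ arises from some $(L,K)$. Given $(L,K)$ and $(L',K')$, isomorphisms $F:A\to A'$ and $G:B\to B'$ which preserve all local pairings are induced by $\phi$ and $\hat\phi\inv$ for an isomorphism $\phi:L\to L'$ with $\phi(K)=K'$.
\end{lemma}
\begin{proof}
Put $K=\hat B$. We have $\Ext(A/tA,K)=\Hom(\Tor(A/tA,B),\T)=0$ by \cite[VI.5.1]{CE}. Hence
\[
\Ext(A,K)\cong\Ext(tA,K)\cong\prod_p\Hom(X_p,K/pK),
\]
where an extension is sent to the maps $a\mapsto px$. Since $K/pK$ is the dual of $Y_p$, equivalence classes of extensions correspond bijectively to families $(e_p)$. Each extension has a unique group topology in which $K$, with its given topology, is open. Equivalences of extensions are then homeomorphisms, and both assertions follow.
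\end{proof}

\begin{lemma}
\label{lemma:admissible}
If $K_1$ and $K_2$ are admissible, so is every subgroup between $K_1\cap K_2$ and $K_1+K_2$. For every symplectic self-duality $\nabla$ of $L$ there is an admissible $K$ with $\nabla(K)=K^\perp$.
\end{lemma}
\begin{proof}
Subgroups, finite products and quotients by finite subgroups of squarefree groups are squarefree. If $K$ is a compact subgroup containing $K_1\cap K_2$, then $L/K$ is the quotient of a subgroup of $L/K_1\times L/K_2$ by a finite subgroup. The same argument in $\hat L$ applies to $\hat K$ when $K$ is open in $K_1+K_2$.

For the second assertion, take $K_2=\nabla\inv(K_1^\perp)$. Then $K_1\cap K_2$ is isotropic, and it has finite index in its orthogonal complement $K_1+K_2$. Let $K$ be maximal among the isotropic subgroups containing it. Since $\nabla$ is symplectic, $K+\Z x$ is isotropic whenever $x$ is orthogonal to $K$. Thus $\nabla(K)=K^\perp$.
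\end{proof}

Such a $K$ will be called \emph{Lagrangian}. For Lagrangian $K$, the map $\nabla$ identifies $A$ with $B$, and the local pairing becomes the alternating form
\[
e^\nabla_p(a,a')=e_p(a',\nabla a)=p\nabla(x)(x')
\]
on $X_p$, where $x$ and $x'$ lift $a$ and $a'$. The next lemma needs no hypothesis at the prime $2$.

\begin{lemma}
\label{lemma:symplectic-ext}
Let $A$ be a countable squarefree group. Every family of alternating forms $\epsilon_p$ on the $A[p]$ arises from some $(L,\nabla,K)$ with $K$ Lagrangian. Given two such triples, every isomorphism $F:A\to A'$ which preserves these forms is induced by an isomorphism $(L,\nabla)\to(L',\nabla')$.
\end{lemma}
\begin{proof}
A bar denotes the image in $A$. Apply Lemma~\ref{lemma:ext} with $B=A$ and $e_p=\epsilon_p$. We need an alternating biadditive map $\omega:L\times L\to\T$ with $\omega(k,y)=k(\bar y)$ for $k\in K=\hat A$. Such a map is continuous, and it defines a self-duality by the five lemma. It makes $K$ Lagrangian, with local forms $\epsilon_p$.

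By compactness of $\T^{L\times L}$, it suffices to construct $\omega$ on the preimage of each finitely generated subgroup of $A$. Write that subgroup as $\bigoplus_i(\Z/m_i)a_i$, with each $m_i$ prime or zero. Its preimage is generated by $K$ and lifts $x_i$, subject to relations $m_ix_i=k_i\in K$. We need an alternating matrix $t_{ij}=\omega(x_i,x_j)$ with $m_it_{ij}=k_i(a_j)$. The diagonal equations hold because the $\epsilon_p$ are alternating. For $i<j$ the equations are
\[
m_it_{ij}=k_i(a_j),\qquad m_jt_{ij}=-k_j(a_i).
\]
If $m_i$ or $m_j$ is zero, the corresponding equation is vacuous. If $m_i=m_j$, the equations coincide. If $m_i$ and $m_j$ are distinct primes, the right sides are killed by $m_j$ and $m_i$ respectively, so there is a solution in $\T[m_i]\oplus\T[m_j]$. This proves existence.

Now let $F$ be given, and write $\omega$ and $\omega'$ for the two bicharacters. Lemma~\ref{lemma:ext}, with $G=\nabla'F\nabla\inv$, gives an isomorphism $\phi$ inducing $F$ such that $\omega'(\phi x,\phi k)=\omega(x,k)$ for $x\in L$ and $k\in K$. So $\omega'(\phi x,\phi y)-\omega(x,y)$ descends to an alternating bicharacter of $A$. This can be written as $\gamma(\bar x,\bar y)-\gamma(\bar y,\bar x)$ for a bicharacter $\gamma$. Indeed, on a finitely generated subgroup one takes the upper triangular part with respect to a cyclic decomposition, and compactness gives the general case.

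Define $c:L\to K$ by $\omega(cx,y)=\gamma(\bar x,\bar y)$. Since $c$ kills $K$, the map $\psi=1+c$ is an automorphism of $L$. It satisfies $\omega(\psi x,\psi y)=\omega'(\phi x,\phi y)$, so $\phi\psi\inv$ is the required isomorphism.
\end{proof}

Let $L_\T$ be the identity component of $L$, and $L_c$ the union of its compact subgroups. The topological torsion part of $L$ is $L_\toptor=L_c/L_\T$, as in \cite[Section~11]{PSV}. Note that $L_c/K=tA$ and that $K/L_\T$ is dual to $tB$.

\begin{lemma}
\label{lemma:toptor}
We have $L_\toptor\cong L'_\toptor$ if and only if there are admissible subgroups $K$ and $K'$ whose local pairings have the same dimension vector at every prime. In that case, any two Lagrangian subgroups, for any symplectic self-dualities of $L$ and $L'$, have this property.
\end{lemma}
\begin{proof}
The map $K\mapsto K/L_\T$ is a bijection between the admissible subgroups of $L$ and of $L_\toptor$. It replaces $A$ and $B$ by $tA$ and $tB$ without changing the local pairings. The first assertion follows, using Lemmas~\ref{lemma:witt} and~\ref{lemma:ext} for the ``if'' part.

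The group $M=L_\toptor[p^2]$ is an extension over $X_p$ with kernel $\widehat{Y_p}$, in which multiplication by $p$ is given by $e_p$. So $M/M[p]\cong X_p/X_p^0$, and $M[p]/\overline{pM}$ is an extension over $X_p^0$ with kernel $\widehat{Y_p^0}$. For Lagrangian $K$ we have $X_p^0\cong Y_p^0$, so these two groups determine the dimension vector.
\end{proof}

In particular, $L_\toptor$ is the restricted product of copies of the pairs
\[
(\Z/p,\,0),\qquad(\Z/p,\,\Z/p),\qquad(\Z/p^2,\,p\Z/p^2),
\]
with multiplicities given by the dimension vectors.

\section{The linking pairing}
\label{sec:linking}
The countable torsion-free groups
\[
V=A/tA=L/L_c,\qquad W=B/tB=\widehat{L_\T}
\]
do not depend on $K$, and duality interchanges them. The maps on $V$ and $V^\flat$ induced by a homomorphism $\phi$ will also be denoted by $\phi$.

\begin{defn*}[Linking pairing, null modules]
The linking pairing of $L$ is the $\A$-bilinear map
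\[
h_L:V^\flat\times W^\flat\to\A,\qquad h_L(z,w)=e_*(\iota_Az,\iota_Bw).
\]
The null modules of $L$ are the submodules $N(L)=\ker\iota_A$ and $N^+(L)=\iota_A\inv(X^0_*)$ of $V^\flat$.
\end{defn*}

The null modules of $\hat L$ lie in $W^\flat$, and $h_{\hat L}(w,z)=h_L(z,w)$.

\begin{prop}
\label{prop:functorial}
The linking pairing and the null modules do not depend on $K$. For every homomorphism $\phi:L\to L'$ between groups of squarefree type,
\[
h_{L'}(\phi z,w')=h_L(z,\hat\phi w').
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lemma:admissible} it suffices to compare admissible subgroups $K_0\subset K$. The maps $L/K_0\to L/K$ and $\hat K\to\widehat{K_0}$ are surjective with finite kernel, and they induce the identity on $V$ and $W$. For $p$ not dividing $[K:K_0]$, they induce isomorphisms on $p$-torsion which identify the two local pairings. The first assertion now follows from Lemma~\ref{lemma:mixed}.

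Consequently the formula holds for isomorphisms. For general $\phi$, note that $h_{L\times L'}$ is the orthogonal sum of $h_L$ and $h_{L'}$. Apply the formula to the automorphism $(x,x')\mapsto(x,x'+\phi x)$ of $L\times L'$ and the arguments $(z,0)$ and $(0,w')$.
\end{proof}

For $\beta:L\to\hat L$, define a form on $V^\flat$ by $h_\beta(z,z')=h_L(z',\beta z)$. It is additive in $\beta$, and Proposition~\ref{prop:functorial} gives
\begin{equation}
\label{eq:rules}
h_{\hat\beta}(z,z')=h_\beta(z',z),\qquad h_{\hat\psi\beta\phi}(z,z')=h_\beta(\phi z,\psi z').
\end{equation}
If $\nabla$ is symplectic and $K$ is Lagrangian, Lemma~\ref{lemma:mixed} gives
\begin{equation}
\label{eq:hnabla}
h_\nabla(z,z')=e^\nabla_*(\iota_Az,\iota_Az'),
\end{equation}
so $h_\nabla$ is alternating.

\section{The classification theorems}
\label{sec:classification}
\begin{theorem}[Classification of groups]
\label{theorem:groups}
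Two groups $L$ and $L'$ of squarefree type are isomorphic if and only if the following conditions hold:
\begin{enumerate}
\item $L_\toptor\cong L'_\toptor$.
\item There are isomorphisms $f:V\to V'$ and $g:W\to W'$ which carry $h_L$ to $h_{L'}$, and the null modules of $L$ and $\hat L$ onto those of $L'$ and $\widehat{L'}$.
\end{enumerate}
When they hold, every such pair $(f,g)$ is induced by $(\phi,\hat\phi\inv)$ for an isomorphism $\phi:L\to L'$.
\end{theorem}
\begin{proof}
Necessity follows from Proposition~\ref{prop:functorial}. For sufficiency, choose $K$ and $K'$ as in Lemma~\ref{lemma:toptor}. Let $z_1,z_2,\dots$ generate $V^\flat$, and let $w_1,w_2,\dots$ generate $W^\flat$. Choose representatives
\[
(x_{i,p})_p,\quad(x'_{i,p})_p,\quad(y_{i,p})_p,\quad(y'_{i,p})_p
\]
of $\iota_Az_i$, $\iota_{A'}fz_i$, $\iota_Bw_i$ and $\iota_{B'}gw_i$. Let $C_n$ be the following condition on $p$:
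\begin{itemize}
\item $e_p(x_{i,p},y_{j,p})=e'_p(x'_{i,p},y'_{j,p})$ for $i,j\le n$;
\item the tuples $(x_{i,p})_{i\le n}$ and $(x'_{i,p})_{i\le n}$ satisfy the same linear relations, and so do their images in $X_p/X_p^0$ and $X'_p/X'^0_p$;
\item the analogous statement holds for $(y_{i,p})_{i\le n}$ and $(y'_{i,p})_{i\le n}$.
\end{itemize}
The first clause holds for almost all $p$ because $(f,g)$ preserves the linking pairing. A relation $\sum c_i\iota_Az_i=0$ holds in $X_*$ exactly when $\sum c_iz_i\in N(L)$. It holds in $(X_p/X_p^0)_*$ exactly when $\sum c_iz_i\in N^+(L)$. Since the null modules are preserved, (R) gives the other two clauses for almost all $p$.

Take $n(p)$ as in (D). Lemma~\ref{lemma:witt} gives, for every $p$, an isomorphism $(F_p,G_p)$ of local pairings with $F_px_{i,p}=x'_{i,p}$ and $G_py_{i,p}=y'_{i,p}$ for $i\le n(p)$. Since $n(p)\to\infty$,
\[
F_*\iota_A=\iota_{A'}f,\qquad G_*\iota_B=\iota_{B'}g .
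\]
By Lemma~\ref{lemma:mixed}, these data come from isomorphisms $F:A\to A'$ and $G:B\to B'$. Lemma~\ref{lemma:ext} now provides $\phi$.
\end{proof}

Taking $L'=\hat L$ identifies the self-dual groups.

\begin{cor}
\label{cor:self-dual}
A group $L$ of squarefree type is self-dual if and only if $L_\toptor$ is self-dual and there are isomorphisms $f:V\to W$ and $g:W\to V$ which interchange the null modules of $L$ and $\hat L$ and satisfy $h_L(gw,fz)=h_L(z,w)$. In that case $L$ has a self-duality inducing $f$.
\end{cor}

\begin{theorem}[Classification of symplectic self-dualities]
\label{theorem:symplectic}
Let $\nabla$ and $\nabla'$ be symplectic self-dualities of groups $L$ and $L'$ of squarefree type. The pairs $(L,\nabla)$ and $(L',\nabla')$ are isomorphic if and only if the following conditions hold:
\begin{enumerate}
\item $L_\toptor\cong L'_\toptor$ as topological groups.
\item There is an isomorphism $f:V\to V'$ which carries $h_\nabla$ to $h_{\nabla'}$, and the null modules of $L$ onto those of $L'$.
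\end{enumerate}
When they hold, every such $f$ is induced by an isomorphism of pairs.
\end{theorem}
\begin{proof}
Necessity follows from Proposition~\ref{prop:functorial} and (\ref{eq:rules}). For sufficiency, choose Lagrangian subgroups $K$ and $K'$. By Lemma~\ref{lemma:toptor}, the forms $e_p^\nabla$ and $e_p^{\nabla'}$ have the same dimension vector for every $p$. Their radicals are $X_p^0$ and $X'^0_p$.

Define $x_{i,p}$ and $x'_{i,p}$ as in the previous proof. Let $C_n$ consist of the second clause there and the equations $e^\nabla_p(x_{i,p},x_{j,p})=e^{\nabla'}_p(x'_{i,p},x'_{j,p})$ for $i,j\le n$. By (R) and (\ref{eq:hnabla}), it holds for almost all $p$. So (D) and the alternating case of Lemma~\ref{lemma:witt} give isometries $F_p:X_p\to X'_p$ with $F_*\iota_A=\iota_{A'}f$. Apply Lemmas~\ref{lemma:mixed} and~\ref{lemma:symplectic-ext}.
\end{proof}

\section{Generic groups}
\label{sec:generic}
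Let $\Omega$ be the restricted product, over all primes $p$, of countably infinitely many copies of $(\Z/p^2,p\Z/p^2)$.

\begin{defn*}[Generic group]
A group $L$ of squarefree type is generic if $L_\toptor\cong\Omega$ and the null modules of $L$ and $\hat L$ vanish.
\end{defn*}

Duals and products of two generic groups are generic. By Section~\ref{sec:classification}, a generic group is determined by $(V,W,h_L)$ alone, and a generic symplectic pair by $(V,h_\nabla)$ alone.

\begin{theorem}[Existence]
\label{theorem:existence}
Let $V$ and $W$ be countable torsion-free abelian groups. Every $\A$-bilinear map $h:V^\flat\times W^\flat\to\A$ is the linking pairing of a generic group. Every alternating $\A$-bilinear form $h$ on $V^\flat$ equals $h_\nabla$ for a symplectic self-duality $\nabla$ of a generic group.
\end{theorem}
\begin{proof}
Let $E_p=\F_p^{\oplus\N}$. Choose a basis of $V\otimes\Q$, and send its $i$th element to the class in $E_*$ of the sequence of $i$th coordinate vectors. This defines $\iota:V\to E_*$, whose extension to $V\otimes\A$ is injective. Define $\kappa:W\to E_*$ in the same way.

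Let $z_i$ and $w_j$ be sequences generating $V^\flat$ and $W^\flat$. Choose representatives $z_{i,p}$, $w_{j,p}$ and $h_{ij,p}$ of $\iota z_i$, $\kappa w_j$ and $h(z_i,w_j)$. By injectivity, every relation among $\iota z_1,\dots,\iota z_n$ holds among the rows of the matrix $(h(z_i,w_j))_{i,j\le n}$, and similarly for the columns. By (R), for almost all $p$ there is a bilinear form on $E_p$ taking $(z_{i,p},w_{j,p})$ to $h_{ij,p}$ for $i,j\le n$. By (D), there are bilinear forms $b_p$ on the $E_p$ with $b_*(\iota z,\kappa w)=h(z,w)$ on $V^\flat\times W^\flat$.

Put $X_p=Y_p=E_p\oplus E_p$ and
\[
e_p((x,x'),(y,y'))=b_p(x,y)+x\cdot y'-x'\cdot y .
\]
This pairing has dimension vector $(0,0,\infty)$. Regard $\iota$ and $\kappa$ as maps into the first summands, and let $A$ and $B$ be the corresponding groups (\ref{eq:fibre}). Lemma~\ref{lemma:ext} gives a group with linking pairing $h$ and zero null modules. It is generic by Lemma~\ref{lemma:toptor}.

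For the second assertion take $W=V$ and $\kappa=\iota$. Replace $b_p(x,y)$ by $\frac12(b_p(x,y)-b_p(y,x))$ for odd $p$, and $b_2$ by $0$. The $e_p$ are then alternating, and Lemma~\ref{lemma:symplectic-ext} and (\ref{eq:hnabla}) apply.
\end{proof}

\begin{cor}
\label{cor:generic}
Let $L$ and $L'$ be generic.
\begin{enumerate}
\item\label{item:full} If $f:V\to V'$ and $g:W'\to W$ satisfy $h_{L'}(fz,w')=h_L(z,gw')$, then $f$ is induced by a homomorphism $L\to L'$.
\item\label{item:prescribe} If $\tau:V\to W$ is an isomorphism and $h(z,z')=h_L(z',\tau z)$ is alternating, then $h=h_\nabla$ for a symplectic self-duality $\nabla$ of $L$.
\item\label{item:standard} A symplectic self-duality $\nabla$ of $L$ is standard if and only if $V=V_1\oplus V_2$ with $V_1^\flat$ and $V_2^\flat$ isotropic for $h_\nabla$.
\end{enumerate}
\end{cor}
\begin{proof}
(\ref{item:full}) The automorphisms $(v,v')\mapsto(v,v'+fv)$ and $(w,w')\mapsto(w-gw',w')$ preserve $h_{L\times L'}$. By Theorem~\ref{theorem:groups} they come from an automorphism of $L\times L'$. Take its component $L\to L'$.

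(\ref{item:prescribe}) Let $(L'',\nabla'')$ be a generic symplectic pair with invariant $(V,h)$. The pair of maps $(1,\tau(\nabla'')\inv)$ carries $h_{L''}$ to $h_L$. Lift it to an isomorphism $L''\to L$ and transport $\nabla''$.

(\ref{item:standard}) If $L$ is the product of two isotropic subgroups, apply (\ref{eq:rules}) to the two projections. Conversely, let $G$ be the generic group whose linking pairing on $V_1^\flat\times V_2^\flat$ is $h_G(z,w)=h_\nabla(w,z)$. The standard self-duality of $G\times\hat G$ has the form
\[
((z,w),(z',w'))\mapsto h_G(z',w)-h_G(z,w')=h_\nabla(z+w,z'+w')
\]
as its invariant, so Theorem~\ref{theorem:symplectic} applies.
\end{proof}

\section{Realization of rings, groups without symmetric self-duality}
\label{sec:rings}
Let $J$ be the group of rational numbers with squarefree denominator. For a countable torsion-free group $\Lambda$, consider $J\Lambda\subset\Lambda\otimes\Q$. Each of its elements is divisible by almost all primes, so $(J\Lambda)^\flat=\Lambda\otimes\A$. An $\A$-bilinear form on $(J\Lambda)^\flat$ is therefore just a biadditive map $\Lambda\times\Lambda\to\A$. Moreover
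\[
\End(J\Lambda)=\End(\Lambda),
\]
because $J\Lambda$ has localizations $p\inv\Lambda_{(p)}$ and $\Lambda=\bigcap_p\Lambda_{(p)}$.

Let $U$ and $C$ be countable torsion-free groups, and fix an additive embedding $C^6\subset\A$. Let $q:U\times U\to C$ be biadditive with zero left and right kernels, and let $u$ be an automorphism of $U$ preserving $q$. Define $b_q:U^3\times U^3\to C^6\subset\A$ by its six components
\[
b_q(x,y)_{ij}=q(x_i,y_j)+q(y_i,ux_j)\qquad(1\le i\ne j\le 3).
\]
This form also has zero kernels, and $b_q(y,x)=b_q(x,uy)$. It is alternating if $u=-1$.

\begin{lemma}
\label{lemma:rigid}
Let $q'$ be a second such form, with the same $U$, $C$ and $u$. Suppose that $f,g\in\End(U^3)$ satisfy $b_{q'}(fx,y)=b_q(x,gy)$. Then $f$ and $g$ act coordinatewise by endomorphisms $f_0$ and $g_0$ of $U$, and $q'(f_0a,c)=q(a,g_0c)$.
\end{lemma}
\begin{proof}
Let $\{i,k,l\}=\{1,2,3\}$. Let $x$ have the entry $a$ in position $k$, let $y$ have the entry $c$ in position $l$, and let their other entries be zero. The $(i,l)$ component of the hypothesis is $q'((fx)_i,c)=0$, and the $(k,i)$ component is $0=q(a,(gy)_i)$. So $f$ and $g$ are diagonal, with entries $f_k$ and $g_l$, say. The $(k,l)$ component is $q'(f_ka,c)=q(a,g_lc)$. This holds whenever $k\neq l$, so the $f_k$ are all equal, and so are the $g_l$.
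\end{proof}

A self-duality $\nabla$ with asymmetry $\nu$ defines an anti-automorphism $\dagger$ of $\End(L)$ by $\nabla(\phi x)(y)=\nabla(x)(\phi^\dagger y)$. One checks that $\phi^{\dagger\dagger}=\nu\phi\nu\inv$ and $\nu^\dagger\nu=1$. The self-dualities of $L$ are the maps $\nabla\phi$ with $\phi\in\Aut(L)$, and
\begin{equation}
\label{eq:asymmetry}
\text{the asymmetry of }\nabla\phi\text{ is }(\phi^\dagger)\inv\nu\phi .
\end{equation}

\begin{defn*}[Antistructure]
An antistructure on a ring $R$ with identity consists of an anti-automorphism $\sigma$ and a unit $u$ such that $\sigma^2(r)=uru\inv$ and $\sigma(u)u=1$.
\end{defn*}

Thus $(\dagger,\nu)$ is an antistructure on $\End(L)$. Any involution, together with $u=\pm1$, is an antistructure.

\begin{theorem}[Realization]
\label{theorem:realization}
Let $(\sigma,u)$ be an antistructure on a countable ring $R$ with torsion-free additive group. There is a generic group $L$ with a self-duality $\nabla$ such that the action of $\End(L)$ on $L/L_c$ defines a surjective ring homomorphism $\rho:\End(L)\to R$ with
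\[
\rho(\Aut(L))=R^\times,\qquad\rho(\phi^\dagger)=\sigma(\rho(\phi)),\qquad\rho(\nu)=u.
\]
If $u=-1$, then $\nabla$ can be taken to be symplectic.
\end{theorem}
\begin{proof}
Take $U=C=R$ and $q(a,c)=\sigma(a)c$, with $u$ acting by left multiplication. Write $b=b_q$. The identity $\sigma^2(r)u=ur$ gives
\begin{equation}
\label{eq:balanced}
b(rx,y)=b(x,\sigma(r)y).
\end{equation}
Let $L$ be the generic group with $V=W=JR^3$ and $h_L(y,x)=b(x,y)$. Corollary~\ref{cor:self-dual}, with $f=1$ and $g=u$, gives a self-duality $\nabla$ with $h_\nabla=b$. If $u=-1$, use Corollary~\ref{cor:generic}(\ref{item:prescribe}) instead.

For $\phi\in\End(L)$, (\ref{eq:rules}) gives $b(\phi x,y)=b(x,\phi^\dagger y)$. By Lemma~\ref{lemma:rigid}, $\phi$ and $\phi^\dagger$ act on $V$ through additive maps $f_0$ and $g_0$ of $R$ with $\sigma(f_0a)c=\sigma(a)g_0(c)$. Put $r=f_0(1)$. Setting $a=1$ gives $g_0(c)=\sigma(r)c$, and then setting $c=1$ gives $f_0(a)=ra$. So $\rho(\phi)=r$ defines a ring homomorphism with $\rho(\phi^\dagger)=\sigma(r)$. By (\ref{eq:rules}) again, $b(x,\nu y)=b(y,x)=b(x,uy)$, so $\rho(\nu)=u$.

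By (\ref{eq:balanced}), $h_L(ry,x)=h_L(y,\sigma\inv(r)x)$ for every $r\in R$. Hence $\rho$ is surjective by Corollary~\ref{cor:generic}(\ref{item:full}), and units lift to automorphisms by Theorem~\ref{theorem:groups}.
\end{proof}

\begin{theorem}[A group without symmetric self-duality]
\label{theorem:asymmetric}
There is a second countable self-dual \lca{} of dimension six in which the asymmetry of every self-duality has infinite order. In particular, it has neither a symmetric nor a symplectic self-duality.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{theorem:realization} to $R=\Z[\sqrt3]$, with $\sigma$ the Galois conjugation and $u=2+\sqrt3$. The identity component of $L$ is dual to $JR^3$, which has rank six. The units of $R$ are the elements $r=\pm u^m$. By (\ref{eq:asymmetry}), $\rho$ takes the asymmetry of any self-duality to an element $\sigma(r)\inv ur=u^{2m+1}$, and this has infinite order.
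\end{proof}

\section{Unimodular lattices, Borel completeness}
\label{sec:lattices}
Call an integer-valued bilinear form on a free abelian group \emph{unimodular} if its reduction modulo every prime is non-degenerate. In finite rank this is the usual notion.

For $1\le n\le\infty$, let $U$ be the direct sum of $n$ copies of $\Z$ (countably many if $n=\infty$), and let $q_0$ be the dot product. Use the construction of Section~\ref{sec:rings} with $C=\Z$, $u=-1$ and one fixed embedding $\Z^6\subset\A$. Let $(L_n,\nabla_n)$ be the generic symplectic pair with invariant $(JU^3,b_{q_0})$. For $n=1$, the form $b_{q_0}$ is essentially the vector product on $\Z^3$. By Theorem~\ref{theorem:groups}, $L_n\cong L_1^n$ for finite $n$, and
\[
L_\infty\cong L_\infty\times L_\infty\cong L_\infty\times\widehat{L_\infty}.
\]

\begin{lemma}
\label{lemma:dual-bases}
Every symmetric unimodular form $q$ of rank $n$ is isometric to a form $q_0(Sa,c)$ on $U$, with $S\in\Aut(U)$.
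\end{lemma}
\begin{proof}
It suffices to find bases $(a_i)$ and $(c_i)$ with $q(a_i,c_j)=\delta_{ij}$. We may then identify $(c_i)$ with the standard basis of $U$ and put $Sa_i=c_i$.

Suppose that $k$ dual pairs have been found, and let $x$ lie outside the span of $a_1,\dots,a_k$. Then $x-\sum_{i\le k}q(x,c_i)a_i$ is a non-zero multiple of an element $a_{k+1}$ which is divisible by no prime. By unimodularity there is $y$ with $q(a_{k+1},y)=1$. Put $c_{k+1}=y-\sum_{i\le k}q(a_i,y)c_i$. Alternate the roles of the two families, always taking the first possible $x$ and $y$ in a fixed enumeration. Both families are then bases.
\end{proof}

\begin{theorem}[Self-dualities and lattices]
\label{theorem:lattices}
For $1\le n\le\infty$, there is a map $\nabla\mapsto q_\nabla$ inducing a bijection from the isomorphism classes of symplectic self-dualities of $L_n$ to the isometry classes of symmetric unimodular forms of rank $n$. Moreover:
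\begin{enumerate}
\item\label{item:hyperbolic} $\nabla$ is standard if and only if $U$ is the direct sum of two subgroups isotropic for $q_\nabla$.
\item\label{item:even} If $\nabla$ is even, then $q_\nabla(a,a)$ is even for all $a$.
\item\label{item:odd} If $n$ is odd, then $L_n$ has no symmetric self-duality.
\end{enumerate}
\end{theorem}
\begin{proof}
Write any $\beta:L_n\to\widehat{L_n}$ as $\nabla_n\phi$. Since $b_{q_0}(\phi x,y)=b_{q_0}(x,\phi^\dagger y)$, Lemma~\ref{lemma:rigid} shows that $\phi$ acts coordinatewise on $U^3$ by some $S\in\End(U)$. Put $q_\beta(a,c)=q_0(Sa,c)$. Then
\[
h_\beta(x,y)_{ij}=q_\beta(x_i,y_j)-q_\beta(x_j,y_i).
\]
Thus $q_\beta$ is additive in $\beta$, and $q_{\hat\beta}(a,c)=-q_\beta(c,a)$ by (\ref{eq:rules}). This proves (\ref{item:even}). If $\beta$ is a self-duality, then $S$ is invertible and $q_\beta$ is unimodular. A skew-symmetric unimodular form cannot have odd rank, which proves (\ref{item:odd}).

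For symplectic $\nabla$, the form $q_\nabla$ is symmetric and $h_\nabla=b_{q_\nabla}$. By Lemma~\ref{lemma:rigid}, applied to an isometry and its inverse, $b_q$ and $b_{q'}$ are isometric if and only if $q$ and $q'$ are. By Theorem~\ref{theorem:symplectic}, the map on isomorphism classes is well defined and injective.

If $q(a,c)=q_0(Sa,c)$ is symmetric and $S$ is invertible, then $b_q(x,y)=h_{L_n}(y,\nabla_nSx)$. Corollary~\ref{cor:generic}(\ref{item:prescribe}) gives a symplectic $\nabla$ with $q_\nabla=q$. Surjectivity now follows from Lemma~\ref{lemma:dual-bases}.

Finally, by Corollary~\ref{cor:generic}(\ref{item:standard}), $\nabla$ is standard if and only if there is an idempotent $f\in\End(U^3)$ with $h_\nabla(fx,y)=h_\nabla(x,(1-f)y)$. By Lemma~\ref{lemma:rigid}, this is equivalent to the existence of an idempotent $f_0\in\End(U)$ with the same property for $q_\nabla$. This proves (\ref{item:hyperbolic}).
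\end{proof}

\begin{cor}
\label{cor:rank-one}
The three-dimensional group $L_1$ has exactly two symplectic self-dualities up to isomorphism, namely $\nabla_1$ and $-\nabla_1$. No orthogonal sum of one or more copies of $(L_1,\nabla_1)$ is standard. The cocycle of its Heisenberg group is not cohomologous to a continuous bicharacter. This Heisenberg group has no embedding, fixing $\T$, into that of a standard pair.
\end{cor}
\begin{proof}
The unimodular forms of rank one are $\pm ac$. They are odd, and $q_0$ is positive definite in every rank. Apply Theorem~\ref{theorem:lattices} and Section~\ref{sec:Heis}.
\end{proof}

The symplectic self-dualities of $L_\infty$ form a Polish space $\mathcal S$, since $\nabla\mapsto\nabla_\infty\inv\nabla$ identifies them with a closed subset of the Polish group $\Aut(L_\infty)$. This group acts continuously on $\mathcal S$ by pull-back.

An equivalence relation is \emph{Borel complete} if isomorphism of countable graphs is Borel reducible to it. We use two known results. Isomorphism of torsion-free abelian groups with underlying set $\N$ is Borel complete \cite{PS}. If the orbits of a continuous action of a Polish group on a Polish space are the fibres of a Borel map to a Polish space, then some Borel set meets each orbit exactly once \cite{Burgess}.

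\begin{theorem}[Borel completeness]
\label{theorem:borel}
Isomorphism of symplectic self-dualities of $L_\infty$ is Borel complete. In particular, there are $2^{\aleph_0}$ non-isomorphic Heisenberg groups with phase space $L_\infty$.
\end{theorem}
\begin{proof}
The map $\nabla\mapsto q_\nabla$ from $\mathcal S$ to $\Z^{U\times U}$ is continuous, because $V$ is a discrete quotient of $L_\infty$. By Theorem~\ref{theorem:symplectic}, its fibres are the orbits of the closed subgroup of automorphisms acting trivially on $V$. Restrict it to a Borel transversal. By the Lusin--Souslin theorem \cite[Section~15.A]{Kechris}, it has a Borel right inverse on its image.

Let $\Gamma$ be a torsion-free abelian group on $\N$. Let $E$ be the free abelian group with orthonormal basis $\delta_{\gamma,k}$, where $\gamma\in\Gamma$ and $k\in\N$. Let $U_\Gamma$ be the kernel of the map $E\to\Gamma$ given by $\delta_{\gamma,k}\mapsto\gamma$. It is free of infinite rank. Since $\Gamma$ is torsion-free, any $x\in U_\Gamma\setminus pU_\Gamma$ has a coordinate $x_{\gamma,k}$ prime to $p$. For large $l$, this coordinate is the scalar product of $x$ with $\delta_{\gamma,k}-\delta_{\gamma,l}\in U_\Gamma$. So $U_\Gamma$ is unimodular.

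The isometry class of $U_\Gamma$ determines $\Gamma$. Indeed, a vector of $\ell^2(\Gamma\times\N)$ orthogonal to $U_\Gamma$ has coordinates independent of $k$, and so is zero. Hence this space is the Hilbert completion of $U_\Gamma\otimes\R$. Suppose that a vector $y$ in it has integral scalar products with $U_\Gamma$. Then $y_{\gamma,k}-y_{\gamma,l}\in\Z$, and letting $l\to\infty$ gives $y_{\gamma,k}\in\Z$. The set of such vectors is therefore $E$, and $\Gamma\cong E/U_\Gamma$. Conversely, isomorphic groups clearly give isometric forms.

Apply the recursion of Lemma~\ref{lemma:dual-bases} to $U_\Gamma$, using a fixed enumeration of $E$. It gives a form on $U$ which is isometric to $U_\Gamma$ and depends on $\Gamma$ in a Borel way. By the proof of Theorem~\ref{theorem:lattices}, this form lies in the image of $\nabla\mapsto q_\nabla$. Composing with the Borel right inverse gives the required reduction.
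\end{proof}

\section{Topological $p$-groups}
\label{sec:p-groups}
The examples above have non-trivial identity components. We finish by showing that symmetry and evenness also fail among totally disconnected groups, and at a single prime. The device of separating matrix entries by their valuations is adapted from \cite[Section~10]{PSV}.

\begin{theorem}
\label{theorem:p-groups}
For every prime $p$, there is a second countable self-dual topological $p$-group in which the asymmetry of every self-duality has infinite order. There is a second countable topological $2$-group with a symplectic self-duality which is not even.
\end{theorem}
\begin{proof}
For the first assertion, let $U=\Z[t,t\inv]$ and $u=t$, and let $q$ be the form making the powers of $t$ orthonormal. For the second, let $U=\Z$, $u=-1$ and $q(a,c)=ac$. In both cases let $\sigma$ be the ring automorphism of $U$ with $\sigma(u)=u\inv$. For $i,j\geq1$ put
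\[
q_{ij}(a,c)=
\begin{cases}
q(a,c)&\text{if }j-i\in\{1,2\},\\
q(ua,c)&\text{if }i-j\in\{1,2\},\\
0&\text{otherwise.}
\end{cases}
\]
Let $P=\bigoplus_{i\ge1}U_i$, where the $U_i$ are copies of $U$. Let $P'=\bigoplus p^{3i}U_i$, and let $K$ be the dual of $P/P'$. The bicharacter
\[
\theta(x,y)=\sum_{i,j}p^{-2i-2j}q_{ij}(x_i,y_j)\in\T
\]
of $P$ vanishes on $P'\times P'$ and satisfies $\theta(y,x)=\theta(x,uy)$. Define
\[
L=(P\times K)/\{(x,-\theta(x,\cdot)):x\in P'\}.
\]
This is a second countable topological $p$-group, with compact open subgroup $K$ and quotient $P/P'$. The formula
\[
\nabla(x,\chi)(y,\lambda)=\theta(x,y)+\chi(y)+\lambda(ux)
\]
descends to $L$. It gives isomorphisms $K\to K^\perp$ and $L/K\to\hat K$, so $\nabla$ is a self-duality. Its asymmetry is $\nu(y,\lambda)=(uy,\lambda\circ u\inv)$, and it is symplectic when $u=-1$.

Let $H_i=\{z\in L:p^{3i}z\in K\}$. Define a surjection $s_i:H_i\to U/pU$ by $s_i(x,\chi)=x_i$. For $i,j\ge3$ with $|i-j|\le2$, we claim that
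\begin{equation}
\label{eq:leading}
p^{2i+2j-1}\nabla(z)(z')=\tfrac1p\,q_{ij}(s_iz,s_jz')\qquad(z\in H_i,\ z'\in H_j).
\end{equation}
Write $z=(x,\chi)$ and $z'=(y,\lambda)$. The terms $\chi(y)$ and $\lambda(ux)$ are killed by $p^{3j}$ and $p^{3i}$, and both of these divide $p^{2i+2j-1}$. For $k>i$ we have $x_k\in p^{3(k-i)}U$. Hence $p^{2(i-k)}x_k\in pU$ for all $k\neq i$, and likewise $p^{2(j-l)}y_l\in pU$ for all $l\ne j$. Only the $(i,j)$ term of $\theta$ survives, which proves the claim.

Let $\phi\in\End(L)$. For $y\in U_j$, the value $\nabla(z)(y,0)$ is always killed by $p^{4j+4}$. So the characters in $p^{3i}H_i\subset K$ vanish on $U_j$ whenever $4j+4\le3i$. By compactness of $K$, the group $p^{3i}H_i$ lies in the open subgroup $\phi\inv(K)$ for large $i$. Thus $\phi(H_i)\subset H_i$ for large $i$, and the same holds for $\phi^\dagger$.

By (\ref{eq:leading}), $\ker s_i$ is the left kernel of the pairing $H_i\times H_{i+1}\to\T$ displayed there. It is therefore preserved by $\phi$ for large $i$, and by the same argument it is preserved by $\phi^\dagger$. Let $f_i$ and $g_i$ be the endomorphisms of $U/pU$ which they induce. For large $i$ and $j$,
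\[
q_{ij}(f_ia,c)\equiv q_{ij}(a,g_jc)\pmod p.
\]
The cases $j=i+1$ and $j=i+2$ show that $f_i$ is eventually a constant $f$, and that $g_j$ is eventually its adjoint for $q$. The case $j=i-1$ then shows that $f$ commutes with $u$. So $f$ is multiplication by an element $\rho(\phi)$ of the ring $U/pU$. We obtain a ring homomorphism $\rho:\End(L)\to U/pU$ with $\rho(\phi^\dagger)=\sigma(\rho(\phi))$ and $\rho(\nu)=u$.

In the first case, the units of $U/pU$ are the elements $ct^m$ with $c\in\F_p^\times$. By (\ref{eq:asymmetry}), every asymmetry maps to an odd power of $t$, and so has infinite order.

In the second case take $p=2$. If $\nabla=\beta-\hat\beta$ with $\beta=\nabla\phi$, then $\phi+\phi^\dagger=1$. Applying $\rho$ gives $2\rho(\phi)=1$ in $\F_2$, which is impossible.
\end{proof}

\end{document}
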